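\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{step}[lemma]{Step}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{\sffamily\bfseries The largest index in a partition by cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $\Z$ is partitioned into at least two residue classes, the largest modulus is repeated. In 2004 Z.-W.~Sun conjectured a quantitative form of this statement for uniform covers of any group by cosets of subnormal subgroups. We disprove the conjecture, already for partitions of $\Z^2$, and we determine the nilpotent groups for which it holds. We also prove that a non-trivial partition of $\Z^2$ whose indices involve only two primes, other than the pair $\{2,3\}$, contains two cosets of the same lattice.
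\end{abstract}

\section{Introduction}
Let $G$ be a group and let $g_1H_1,\dots,g_kH_k$ be left cosets of subgroups of finite index, with repetitions allowed. Put $n_i:=[G:H_i]$ and number the cosets so that
$$
n_1\le n_2\le\dots\le n_k .
$$
These cosets form a \emph{uniform cover} if every element of $G$ lies in the same number of them, and a \emph{partition} if this number is $1$. The cover is \emph{non-trivial} if $n_k>1$. We are concerned with the multiplicity of the largest index,
$$
\mu:=\vert\{i : n_i=n_k\}\vert .
$$

For non-trivial partitions of $\Z$, the inequality $\mu\ge2$ was conjectured by Erd\H os and proved by Davenport, Mirsky, Newman and Rado. Zn\'am \cite{Zn} and M.~Newman \cite{Ne} sharpened it to
\begin{equation}
\label{S}
\mu\ \ge\ \text{the least prime factor of } n_k. \tag{S}
\end{equation}

For other groups, most of the literature concerns the conjecture of Herzog and Sch\"onheim \cite{HS} that \emph{some} index is repeated in a non-trivial partition. This is known for finite nilpotent groups \cite{BFF} and, by a recent preprint of Menon \cite{Me}, for solvable groups. Sun \cite{Su} proved it for uniform covers in which all the $H_i$ are subnormal. These results do not say that the repeated index is the largest one. In the same paper, Sun conjectured that
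\begin{center}
\emph{every non-trivial uniform cover by cosets of subnormal subgroups satisfies \eqref{S}.}
\end{center}
For partitions of $\Z^d$, the inequality $\mu\ge 2$ is known when all the lattices are of the form $a_1\Z\times\dots\times a_d\Z$ (Feldman, Propp and Robins \cite{FPR}), and when $\Z^d/H_k$ is cyclic (Borodzik, Nguyen and Robins \cite{BNR}). Our first statement shows that some such hypothesis is necessary.

\begin{corollary}
\label{false}
Sun's conjecture is false. More precisely:
\begin{enumerate}
\item for every $d\ge2$, the group $\Z^d$ has a non-trivial partition with $\mu=1$;
\item for all distinct primes $p$ and $q$, some $\Z^d$ has a non-trivial partition with $\mu=1$ in which every index is of the form $p^aq^b$.
\end{enumerate}
\end{corollary}

\begin{example}
\label{ex}
For a point of $\Z^2$, write $x$ for its reduction modulo $2$ and $y=(y_1,y_2)$ for its reduction modulo $3$. Let $u_0,u_1,u_2$ be the non-zero elements of $\F_2^2$, indexed by $\F_3$. Consider the following fourteen cosets.
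\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Conditions & Parameters & Number & Index\\ \hline
$y=(0,c)$ & $c\neq0$ & $2$ & $9$\\
$x=0$, \ $y_1=c$ & $c\ne0$ & $2$ & $12$\\
$x=u_t$, \ $y_2=ty_1$ & $t\in\F_3$ & $3$ & $12$\\
$x\notin\{0,u_t\}$, \ $y=(c,tc)$ & $t\in\F_3$, $c\ne0$ & $6$ & $18$\\
$x=0$, \ $y=0$ & & $1$ & $36$\\ \hline
\end{tabular}
\end{center}
They partition $\Z^2$, as one sees by treating separately the cases $y=0$, $y_1=0\ne y_2$ and $y_1\neq0$. The index $36$ occurs once.
\end{example}

In this example the largest index is twice the next one. In higher dimension the gap can be much wider, and the sizes of the smallest parts are subject to no condition at all.

\begin{corollary}
\label{gap}
The following statements hold.
\begin{enumerate}
\item There are partitions of finite abelian groups with $n_k$ arbitrarily large and $n_k\ge n_{k-1}^{1.33}$.
\item Let $t_1,\dots,t_m\le M$ be positive integers. Some finite abelian group has a non-trivial partition in which exactly $m$ parts have at most $M$ elements, these parts having $t_1,\dots,t_m$ elements.
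\end{enumerate}
\end{corollary}

On the other hand, we have $n_k<n_{k-1}^2$ for every non-trivial partition of every group (Proposition \ref{square}). We do not know the optimal exponent. Both corollaries come from the following tiling of the complement of a point.

\begin{theorem}
\label{punctured}
Let $r,s\ge2$ be prime powers and let $a\ge2$ be an integer such that
$$
s\equiv1\bmod r\quad\text{ and }\quad s\le1+r+\dots+r^{a-1}.
$$
Then the complement of $0$ in the additive group $\F_r^a\times\F_s^2$ is a disjoint union of cosets of subgroups of order $r$ or $s$.
\end{theorem}

Packings by cosets that omit a single element also appear in the recent preprint \cite{Pre}, in connection with a different conjecture of Sun. We make no use of that work.

The group in Theorem \ref{punctured} has two non-cyclic Sylow subgroups. Among nilpotent groups, where every subgroup is subnormal, this is the only obstruction to Sun's conjecture.

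\begin{theorem}
\label{nilpotent}
For a nilpotent group $G$, the following conditions are equivalent:
\begin{enumerate}
\item every non-trivial uniform cover of $G$ satisfies \eqref{S};
\item every non-trivial uniform cover of $G$ satisfies $\mu\ge2$;
\item there are no distinct primes $p,q$ such that $(\Z/pq\Z)^2$ is a quotient of $G$.
\end{enumerate}
\end{theorem}

The one-dimensional theorem also says that two of the parts are translates of one another. This is false for $\Z^3$ (see \cite{FPR}). Whether it is true for $\Z^2$ is an open question, for which we refer to \cite{Sc, FPR, BNR}. We prove it for partitions involving two primes, with the exception of one pair. Unlike the results of \cite{FPR, BNR} quoted above, this requires no assumption on the shape of the lattices.

\begin{theorem}
\label{translates}
Let $p<q$ be primes with $(p,q)\ne(2,3)$. Suppose that all the indices of a non-trivial partition of $\Z^2$ are of the form $p^aq^b$. Then two of the parts are cosets of the same lattice.
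\end{theorem}

We do not settle the question for the pair $(2,3)$, nor for three or more primes.

Partitions into cosets of pairwise distinct subgroups are called \emph{Steiner} by Akman and Sissokho \cite{AS}, who constructed them in elementary abelian groups of rank at least $3$. Theorem \ref{translates} provides a converse.

\begin{corollary}
\label{steiner}
Let $p<q$ be primes with $(p,q)\neq(2,3)$. An abelian group of order $p^aq^b$ has a non-trivial Steiner partition if and only if it cannot be generated by two elements.
\end{corollary}

\section{From Theorems \ref{punctured} and \ref{translates} to the corollaries}
The inverse image of a uniform cover under a surjective homomorphism is a uniform cover with the same indices, and likewise for partitions. Conversely, every uniform cover is the inverse image of a uniform cover of a finite quotient, obtained by dividing by the normal core of $\bigcap_iH_i$. We use these two remarks freely.

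\subsection{From Theorem \ref{punctured} to Corollary \ref{false}}
Adding the part $\{0\}$ to the cosets of Theorem \ref{punctured} gives a partition of $\F_r^a\times\F_s^2$ with exactly one singleton, so that $\mu=1$.

The choice $(r,s,a)=(2,3,2)$ gives the group $(\Z/6\Z)^2$, which is a quotient of $\Z^d$ for all $d\ge2$. For the second statement, take $r=p$, $s=q^{p-1}$ and $a$ large enough. \qed

\subsection{From Theorem \ref{punctured} to Corollary \ref{gap}}
For an abelian group $G$, put $G^*:=G\setminus\{0\}$. The decomposition used in the next lemma is the familiar one of a cube into three skew edges and two opposite vertices. It also underlies the three-dimensional example of \cite{FPR}.

\begin{lemma}
\label{cube}
Let $G$ be a finite abelian group and let $b\ge1$ satisfy $b^2\le\vert G\vert$. Suppose that $G^*$ is a disjoint union of cosets with at least $b$ elements each. Then $(G^3)^*$ is a disjoint union of cosets with at least $b^3$ elements each.
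\end{lemma}

\begin{proof}
The set $(G^3)^*$ is the disjoint union of
$$
G^*\times G\times\{0\},\qquad \{0\}\times G^*\times G,\qquad G\times\{0\}\times G^*,\qquad G^*\times G^*\times G^*.
$$
Split each factor $G^*$ into the given cosets. The resulting products are cosets with at least $\min(b\vert G\vert,b^3)=b^3$ elements.
\end{proof}

Apply Theorem \ref{punctured} with $(r,s,a)=(127,128,2)$, and then apply Lemma \ref{cube} $j$ times. We obtain a group $G_j$ of order $(127^2\cdot128^2)^{3^j}$ such that $G_j^*$ is a disjoint union of cosets with at least $127^{3^j}$ elements. After adding the part $\{0\}$, we have
$$
n_k/n_{k-1}\ge127^{3^j}\quad\text{ and }\quad n_{k-1}\le(127\cdot128^2)^{3^j}<2^{21\cdot3^j}.
$$
Since $2^{21\cdot0.33}<127$, the first statement follows.

For the second statement, choose $j$ with $127^{3^j}>M$. Let $T$ be a cyclic group of order $t_1\cdots t_m$ and let $T_i$ be its subgroup of order $t_i$. We partition $G_j\times T\times\Z/m\Z$ one slice at a time. In the $i$-th copy of $G_j\times T$ we take
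\begin{itemize}
\item the subgroup $\{0\}\times T_i$;
\item the sets $C\times T_i$, where $C$ runs over the cosets partitioning $G_j^*$;
\item the sets $G_j\times(x+T_i)$ with $x\notin T_i$.
\end{itemize}
The first of these has $t_i$ elements, and all the others have more than $M$. \qed

\subsection{From Theorem \ref{translates} to Corollary \ref{steiner}}
If the group is a quotient of $\Z^2$, then Theorem \ref{translates} shows that it has no non-trivial Steiner partition.

Otherwise it has a quotient $\F_\ell\times\F_{\ell^2}$ for some prime $\ell$, and one may invoke \cite{AS}. Here is a direct construction. Fix $\theta\in\F_{\ell^2}\setminus\F_\ell$. The lines
$$
\{(t,(t+\theta)u):t\in\F_\ell\}\qquad(u\in\F_{\ell^2})
$$
form a partition, because $t+\theta$ never vanishes. Their directions $(1,u)$ are pairwise distinct. \qed

\subsection{Overview of the remaining proofs}
All three theorems rest on the fact that the $q+1$ lines through the origin of $\F_q^2$ cover every other point exactly once. This gives the classical identity
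\begin{equation}
\label{bush}
\sum_{K}\one_K-\one_{\F_q^2}=q\,\one_{\{0\}},
\end{equation}
where $K$ runs over the subgroups of order $q$. With two different primes, B\'ezout's identity turns \eqref{bush} into an expression of a point as an integral combination of larger subgroups. This is enough to produce a uniform cover with $\mu=1$ (\S\ref{snil}).

To obtain a partition, the concurrent lines must be made disjoint. We achieve this in \S\ref{spunct} by placing them above different points of the other Sylow subgroup.

In $\Z^2$, the smaller prime $p$ offers only $p^2$ such positions. We show in \S\ref{strans} that if the lattices are distinct, then all but one of the $q+1$ directions need $p-1$ positions of their own. This forces $q\le p+1$.

\section{Cosets, lines and roots of unity}
\subsection{The two largest indices}
\begin{prop}
\label{square}
Every non-trivial partition of a group satisfies $n_k\le(n_{k-1}-1)^2+1$.
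\end{prop}

\begin{proof}
We may assume that $G$ is finite. Let $V_i$ be the space of functions $G\to\Q$ that are constant on the left cosets of $H_i$. It has dimension $n_i$ and it contains the constants. For every $g\in G$ we have
$$
\one_{gg_kH_k}=1-\sum_{i<k}\one_{gg_iH_i}.
$$
Hence $V_k\subseteq V_1+\dots+V_{k-1}$, and so $n_k\le1+\sum_{i<k}(n_i-1)$. Finally $\sum_{i<k}1/n_i<1$, which gives $k-1\le n_{k-1}-1$.
\end{proof}

\subsection{Partitions involving one prime}
We write $\Z_p$ for the ring of $p$-adic integers. A subgroup of finite index in $\Z_p^2$ is a free $\Z_p$-module of rank $2$.

\begin{lemma}
\label{siblings}
Consider a non-trivial partition of $\Z_p^2$, and let $A$ be one of its subgroups of largest index. Then the parts that are cosets of $A$ can be arranged in disjoint families of $p$ parts, in such a way that the union of each family is a coset of a subgroup containing $A$ with index $p$.
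\end{lemma}

\begin{proof}
We use induction on the number of parts. Let $A_i$ be the subgroups of the partition. By Nakayama's lemma, the image of each $A_i$ in $\F_p^2$ is zero or a line. If $A_i$ and $A_j$ gave two different lines, we would have $A_i+A_j=\Z_p^2$, and the corresponding parts would meet. So all the $A_i$ lie in one subgroup $N$ of index $p$.

If the $p$ cosets of $N$ are the parts, then $A=N$ and we are done. Otherwise $A\ne N$. Every coset of $N$ that contains a part with subgroup $A$ is then non-trivially partitioned, into fewer parts than $\Z_p^2$. Since $N\simeq\Z_p^2$, the induction hypothesis applies to each of these cosets.
\end{proof}

\subsection{Sums of lines}
Let $\Gamma$ be an affine plane over $\F_p$. For $c\in\Gamma$, let $[c]:\Gamma\to\F_p$ be the indicator function of $c$. Let $\mathcal R(\Gamma)$ be the $\F_p$-vector space spanned by the indicator functions of the affine lines of $\Gamma$. The next lemma is a standard property of Reed--Muller codes.

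\begin{lemma}
\label{weight}
The support of a non-zero element of $\mathcal R(\Gamma)$ has at least $p$ points.
\end{lemma}

\begin{proof}
A polynomial function $\varphi$ of degree at most $p-2$ sums to zero on every line. Hence $\sum_c\varphi(c)h(c)=0$ for all $h\in\mathcal R(\Gamma)$.

Suppose that $h\neq0$ is supported on at most $p-1$ points. Then a suitable product $\varphi$ of at most $p-2$ affine functions vanishes at all of these points but one. This is a contradiction.
\end{proof}

\subsection{Roots of unity}
The following well-known fact underlies the theorem of Zn\'am and Newman.

\begin{lemma}
\label{roots}
Let $\mu\ge1$, and let $\zeta_1,\dots,\zeta_\mu$ be complex $m$-th roots of unity. If $m$ has no prime factor $\le\mu$, then $\zeta_1+\dots+\zeta_\mu\neq0$.
\end{lemma}

\begin{proof}
The integers $j=1,\dots,\mu$ are coprime to $m$. If the sum vanished, Galois conjugation would give $\sum_i\zeta_i^j=0$ for all these $j$. Newton's identities would then give $\zeta_1\cdots\zeta_\mu=0$.
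\end{proof}

\section{Proof of Theorem \ref{punctured}}
\label{spunct}
\subsection{A union of concurrent lines}
Fix a one-dimensional subspace $L$ of $\F_r^a$. It lies in $1+r+\dots+r^{a-2}$ two-dimensional subspaces. By hypothesis, we can choose exactly $(s-1)/r$ of them, and we let $\Sigma$ be their union.

Two of the chosen subspaces meet only in $L$, and each contains $r$ further one-dimensional subspaces. Hence $\Sigma$ is the union of exactly $s$ one-dimensional subspaces. We label them $L_t$, with $t\in\F_s$. Thus
\begin{equation}
\label{sigma}
\Sigma\setminus\{0\}=\bigsqcup_{t\in\F_s}(L_t\setminus\{0\})\quad\text{ and }\quad\Sigma+L=\Sigma .
\end{equation}

\subsection{The cosets of size $s$}
Write $y=(y_1,y_2)$ for a point of $\F_s^2$. We take the sets
$$
\{x\}\times\{y:y_2=ty_1\}\qquad(t\in\F_s,\ x\in L_t\setminus\{0\})
$$
and
$$
\{0\}\times\{y:y_1=c\}\qquad(c\in\F_s\setminus\{0\}).
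$$
These are cosets with $s$ elements, and none contains the origin. They are pairwise disjoint by \eqref{sigma}. Let $U$ be their union together with the origin.

\subsection{The cosets of size $r$}
For $y\in\F_s^2$, the fibre $U_y:=\{x:(x,y)\in U\}$ is given by
$$
U_y=
\begin{cases}
L_{y_2/y_1}&\text{ if }y_1\ne0,\\
\varnothing&\text{ if }y_1=0\text{ and }y_2\neq0,\\
\Sigma&\text{ if }y=0.
\end{cases}
$$
In each case $U_y$ is invariant under translation by a one-dimensional subspace of $\F_r^a$, namely $L_{y_2/y_1}$ in the first case and $L$ in the other two. Therefore $(\F_r^a\setminus U_y)\times\{y\}$ is a disjoint union of cosets with $r$ elements. As $y$ varies, these cosets partition the complement of $U$. This proves Theorem \ref{punctured}. \qed

\section{Nilpotent groups}
\label{snil}
We now prove Theorem \ref{nilpotent}. Its first condition clearly implies the second.

\subsection{When $(\Z/pq\Z)^2$ is a quotient}
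To show that the second condition implies the third, it suffices to construct a uniform cover of $E:=\F_p^2\times\F_q^2$ with exactly one singleton.

Apply \eqref{bush} in each of the two Sylow subgroups of $E$. Since $p$ and $q$ are coprime, we obtain an identity
$$
\one_{\{0\}}=\sum_{K\in\mathcal K}c_K\one_K\qquad(c_K\in\Z),
$$
where $\mathcal K$ is a set of non-zero subgroups of $E$.

Choose a positive integer $c\ge\max_Kc_K$. Take $\{0\}$ once. For each $K\in\mathcal K$, take $K$ itself $c-c_K$ times, and take each of its other cosets $c$ times. Every element of $E$ is then covered exactly $c\vert\mathcal K\vert$ times, and $\{0\}$ is the only singleton.

\subsection{When there is no such quotient}
Assume the third condition, and consider a non-trivial uniform cover in which each element is covered $w$ times. We may assume that $G$ is finite.

A non-cyclic finite $p$-group has a quotient $\F_p^2$. Hence at most one Sylow subgroup of $G$ is non-cyclic. So for some prime $p$ we have $G=P\times C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. Every subgroup $H$ of $G$ equals $(H\cap P)\times(H\cap C)$.

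Write $n:=n_k=p^\alpha m$ with $p\nmid m$. Let $\chi:G\to\mathbb C^\times$ be a character of order $m$ that is trivial on $P$. Since $C$ is cyclic, $\chi$ is trivial on $H_i$ if and only if $m\mid n_i$. Averaging $\chi$ over the cover gives
$$
\sum_{i:\ m\mid n_i}\frac{\chi(g_i)}{n_i}=\varepsilon w,
$$
where $\varepsilon=1$ if $m=1$, and $\varepsilon=0$ otherwise. Consequently
\begin{equation}
\label{charsum}
\sigma:=\sum_{i:\ n_i=n}\chi(g_i)=\varepsilon wn-\sum_{i:\ m\mid n_i,\ n_i<n}\frac n{n_i}\,\chi(g_i).
\end{equation}
Here $\sigma$ is a sum of $\mu$ roots of unity of order dividing $m$. Suppose that \eqref{S} fails, so that every prime factor of $n$ exceeds $\mu$. We claim that $\sigma=0$.

\begin{itemize}
\item If $\alpha=0$, then $m=n>1$. So $\varepsilon=0$, and the last sum in \eqref{charsum} is empty.
\item If $\alpha\ge1$, then $\mu<p$. No $n_i$ in the last sum of \eqref{charsum} is divisible by $p^\alpha$, since otherwise $n\mid n_i$. So $\varepsilon wn$ and all the $n/n_i$ have positive $p$-adic valuation. As $\sigma$ is an algebraic integer, it follows that $\sigma/p$ is one too. All the conjugates of $\sigma/p$ have absolute value at most $\mu/p<1$. Hence its norm is zero.
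\end{itemize}

In both cases $\sigma=0$, which contradicts Lemma \ref{roots}. This proves Theorem \ref{nilpotent}. \qed

\section{Partitions of $\Z^2$ involving two primes}
\label{strans}
We turn to Theorem \ref{translates}. Let $p<q$ be primes. Suppose that $\Z^2$ has a non-trivial partition into cosets of pairwise distinct lattices with indices of the form $p^aq^b$. We shall show that $(p,q)=(2,3)$.

By the Chinese remainder theorem, the partition corresponds to a partition
$$
\Z_p^2\times\Z_q^2=\bigsqcup_{i=1}^kX_i\times Y_i ,
$$
where $X_i$ and $Y_i$ are cosets of subgroups $A_i\subseteq\Z_p^2$ and $B_i\subseteq\Z_q^2$ of finite index. The pairs $(A_i,B_i)$ are pairwise distinct. We regard $X_i$ and $Y_i$ as subsets of $\Q_p^2$ and $\Q_q^2$.

\subsection{The smaller prime}
Let $A$ be one of the $A_i$ of largest index. If $A$ were equal to $\Z_p^2$, the $Y_i$ would partition $\Z_q^2$ with distinct subgroups, contrary to Lemma \ref{siblings}. So $A\ne\Z_p^2$.

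Choose a coset $W$ of $p^{-1}A$ in $\Q_p^2$ that contains some $X_i$ with $A_i=A$. The $p^2$ cosets of $A$ in $W$ form an affine plane $\Gamma$ over $\F_p$. Put
$$
I:=\{i:A_i=A,\ X_i\subseteq W\}.
$$
For $i\in I$, we write $c_i$ for $X_i$ viewed as a point of $\Gamma$. The subgroups $B_i$ with $i\in I$ are pairwise distinct. Since the parts are disjoint, we also have, for $i\neq j$ in $I$,
\begin{equation}
\label{colours}
Y_i\cap Y_j\neq\varnothing\ \Longrightarrow\ c_i\ne c_j .
\end{equation}

\begin{step}
\label{step1}
For every $y\in\Q_q^2$, we have
$$
F(y):=\sum_{i\in I}\one_{Y_i}(y)\,[c_i]\in\mathcal R(\Gamma).
$$
\end{step}

\begin{proof}
We may assume that $y\in Y_i$ for some $i\in I$. The $X_j$ with $1\le j\le k$ and $y\in Y_j$ then form a non-trivial partition of $\Z_p^2$, in which $A$ has the largest index. Apply Lemma \ref{siblings}. A subgroup containing $A$ with index $p$ lies in $p^{-1}A$. So each family given by the lemma is either disjoint from $W$ or a line of $\Gamma$, and $F(y)$ is the sum of the indicator functions of these lines.
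\end{proof}

\subsection{An extremal lattice at the larger prime}
Let $q^e$ be the largest of the exponents of the groups $\Z_q^2/B_i$ with $i\in I$. Thus
\begin{equation}
\label{exponent}
q^e\Z_q^2\subseteq B_i\qquad(i\in I).
\end{equation}
Among the $i\in I$ for which this exponent is attained, choose $i_0$ such that $B:=B_{i_0}$ has the largest index. After a change of basis of $\Z_q^2$, we have
$$
B=q^e\Z_q\times q^f\Z_q\quad\text{ with }\quad0\le f\le e.
$$
The quotient $\Pi:=q^{-1}B/B$ is a two-dimensional vector space over $\F_q$. We call its $q+1$ one-dimensional subspaces \emph{directions}. Let $\delta_0$ be the direction spanned by $(q^{e-1},0)$. For $i\in I$, put
$$
S_i:=\Pi\cap\bigl((B_i+B)/B\bigr).
$$

\begin{step}
\label{step2}
Let $i\in I\setminus\{i_0\}$. Then $S_i\neq0$. Moreover, if $S_i\ne\delta_0$, then $B\subseteq B_i$.
\end{step}

\begin{proof}
Suppose that $B_i\subseteq B$. Then $\Z_q^2/B_i$ has exponent $q^e$, and the choice of $B$ gives $B_i=B$. This is excluded. So $(B_i+B)/B$ is a non-trivial finite $q$-group. It has an element of order $q$, and such an element lies in $\Pi$. Hence $S_i\ne0$.

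Now suppose that $S_i\neq\delta_0$. Then $S_i$ has an element outside $\delta_0$. This means that $B_i$ contains a vector $(q^{e-1}u,q^{f-1}v)$ with $u\in\Z_q$ and $v\in\Z_q^\times$. Multiplying by $q$ and using \eqref{exponent}, we find that $(0,q^f)\in B_i$. We also have $(q^e,0)\in B_i$, and therefore $B\subseteq B_i$.
\end{proof}

\subsection{Counting directions}
Let $\Delta$ be the set of the $q^2$ cosets of $B$ contained in $Y_{i_0}+q^{-1}B$. It is an affine plane with translation space $\Pi$, and $z_0:=Y_{i_0}$ is one of its points.

For $i\in I$, let $T_i$ be the set of $z\in\Delta$ that meet $Y_i$. It is either empty or a coset of $S_i$. We have $T_{i_0}=\{z_0\}$. By Step \ref{step2}, every other $T_i$ is empty, a line, or all of $\Delta$. For each direction $\delta$, define
$$
\Gamma_\delta:=\{c_i: i\in I,\ T_i\text{ is a line of direction }\delta\}\subseteq\Gamma .
$$

\begin{step}
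\label{step3}
The $q+1$ sets $\Gamma_\delta$ are pairwise disjoint.
\end{step}

\begin{proof}
Let $T_i$ and $T_j$ be lines of different directions, and let $z$ be their common point. At least one of the two directions differs from $\delta_0$, say that of $T_i$. Step \ref{step2} gives $B\subseteq B_i$, so $Y_i$ contains the whole coset $z$. Since $Y_j$ meets $z$, it meets $Y_i$. We conclude from \eqref{colours} that $c_i\neq c_j$.
\end{proof}

\begin{step}
\label{step4}
If $c_{i_0}\notin\Gamma_\delta$, then $\vert\Gamma_\delta\vert\ge p-1$.
\end{step}

\begin{proof}
By \eqref{exponent}, the function $F$ is constant on the cosets of $q^e\Z_q^2$. Each $z\in\Delta$ is the union of $q^{e-f}$ such cosets, and $q$ is invertible in $\F_p$. So we can form the average $\overline F(z)$ of $F$ over $z$. It lies in $\mathcal R(\Gamma)$ by Step \ref{step1}.

If $z\in T_i$, then $Y_i$ occupies the proportion $w_i:=[B:B\cap B_i]^{-1}$ of $z$. This proportion does not depend on $z$, and we view it as an element of $\F_p$. Hence
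$$
\overline F(z)=\sum_{i\in I}w_i\one_{T_i}(z)\,[c_i].
$$

Let $D$ and $D'$ be two distinct lines of $\Delta$ of direction $\delta$, with $z_0\in D$. Then
$$
h:=\sum_{z\in D}\overline F(z)-\sum_{z\in D'}\overline F(z)=\sum_{i\in I}w_i\bigl(\vert T_i\cap D\vert-\vert T_i\cap D'\vert\bigr)[c_i]
$$
belongs to $\mathcal R(\Gamma)$. The term $i=i_0$ equals $[c_{i_0}]$. A term with $i\ne i_0$ vanishes if $T_i$ is empty, all of $\Delta$, or a line of a direction other than $\delta$. So $h$ is supported on $\Gamma_\delta\cup\{c_{i_0}\}$.

Since $c_{i_0}\notin\Gamma_\delta$, we have $h(c_{i_0})=1$. Lemma \ref{weight} now gives $\vert\Gamma_\delta\vert+1\ge p$.
\end{proof}

\subsection{Conclusion}
By Step \ref{step3}, at least $q$ of the sets $\Gamma_\delta$ are contained in $\Gamma\setminus\{c_{i_0}\}$. These sets are pairwise disjoint, and each has at least $p-1$ elements by Step \ref{step4}. Therefore
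\begin{equation}
\label{final}
q(p-1)\le p^2-1,
\end{equation}
that is, $q\le p+1$. Since $p<q$ are primes, we obtain $(p,q)=(2,3)$. This proves Theorem \ref{translates}. \qed

\begin{remark}
For $(p,q)=(2,3)$ there is equality in \eqref{final}, and Example \ref{ex} realizes the extremal configuration. There $\Gamma=\F_2^2$, the part of index $36$ has $c_{i_0}=0$, and the four sets $\Gamma_\delta$ are the four singletons of $\Gamma$. That example has repeated lattices, so it does not answer the question for $\Z^2$. It does show that the count above cannot, on its own, exclude the pair $(2,3)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} F.~Akman and P.~A.~Sissokho, Steiner coset partitions of groups, \emph{Canad. Math. Bull.} (2025).

\bibitem{BFF} M.~A.~Berger, A.~Felzenbaum and A.~S.~Fraenkel, The Herzog--Sch\"onheim conjecture for finite nilpotent groups, \emph{Canad. Math. Bull.} \textbf{29} (1986), 329--333.

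\bibitem{BNR} M.~Borodzik, D.~Nguyen and S.~Robins, Tiling the integer lattice with translated sublattices, \emph{Mosc. J. Comb. Number Theory} \textbf{6} (2016), no.~4, 3--26.

\bibitem{FPR} D.~Feldman, J.~Propp and S.~Robins, Tiling lattices with sublattices, I, \emph{Discrete Comput. Geom.} \textbf{46} (2011), 184--186.

\bibitem{HS} M.~Herzog and J.~Sch\"onheim, Research problem no.~9, \emph{Canad. Math. Bull.} \textbf{17} (1974), 150.

\bibitem{Me} M.~Menon, The Herzog--Sch\"onheim conjecture for solvable groups, arXiv:2611.11002.

\bibitem{Ne} M.~Newman, Roots of unity and covering sets, \emph{Math. Ann.} \textbf{191} (1971), 279--282.

\bibitem{Sc} A.~Schwartz, \emph{On exact covering systems of the integers and partitions of $\Z^n$ into translates of sublattices}, Master's thesis, MIT, 1999.

\bibitem{Su} Z.-W.~Sun, On the Herzog--Sch\"onheim conjecture for uniform covers of groups, \emph{J. Algebra} \textbf{273} (2004), 153--175.

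\bibitem{Zn} \v S.~Zn\'am, On exactly covering systems of arithmetic sequences, \emph{Math. Ann.} \textbf{180} (1969), 227--232.

\bibitem{Pre} Disproof of Sun's disjoint cosets conjecture and eight further machine-verified results on the Kourovka Notebook, arXiv:2612.50106.
\end{thebibliography}

\end{document}
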